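\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A direct proof of the Frank--Larson inequality]{A direct proof of the Frank--Larson inequality\\ for the Lane--Emden ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank and Larson proved a sharp lower bound for the $L^2$-norm of the normal derivative of a Lane--Emden ground state on a bounded Lipschitz set. We give a short proof of their theorem, in the whole range $1\leq q\leq 2$. From the ground state and its gradient we build a subsolution of the linearized equation, and we test it against the ground state. The set is neither deformed nor approximated, and no Brunn--Minkowski inequality for the energy is used.
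\end{abstract}

\maketitle

\section{Introduction and main results}

For $1\leq q\leq 2$ and a non-empty bounded open set $\Omega\subset\R^d$, consider
\begin{equation}\label{eq: lambda}
	\lambda_q(\Omega) := \min_{u\in H^1_0(\Omega)\setminus\{0\}} \frac{\|\nabla u\|_{L^2(\Omega)}^2}{\|u\|_{L^q(\Omega)}^2}\, .
\end{equation}
At the endpoints $q=2$ and $q=1$ this is the first Dirichlet eigenvalue and the reciprocal of the torsional rigidity. A non-negative minimizer with $\|u\|_{L^q(\Omega)}=1$ is called a \emph{ground state}. The purpose of this note is to give a simple proof of the following result of Frank and Larson~\cite[Theorem~1.1]{FL}.

\begin{theorem}\label{thm: main}
	Let $1\leq q\leq 2$ and $\alpha_q:=(2+d(2/q-1))^{-1}$, and write $B$ for the unit ball. If $\Omega\subset\R^d$ is a bounded open set with Lipschitz boundary and $u$ is any minimizer in~\eqref{eq: lambda} with $\|u\|_{L^q(\Omega)}=1$, then
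	\begin{equation}\label{eq: main}
		\int_{\partial\Omega}\Bigl(\frac{\partial u}{\partial\nu}\Bigr)^2\, d\Haus^{d-1} \geq \frac{\lambda_q(\Omega)^{1+\alpha_q}}{\alpha_q\,\lambda_q(B)^{\alpha_q}}\, .
	\end{equation}
	For balls, \eqref{eq: main} is an equality.
\end{theorem}

Here $\nu$ is the outer unit normal. As in~\cite{FL}, the derivative is a non-tangential limit (see Section~\ref{sec: normal}) and $\Omega$ need not be connected. Together with the Faber--Krahn inequality, the theorem shows that balls minimize the left side of~\eqref{eq: main} among sets of given measure.

For convex sets and $q\in\{1,2\}$, inequality~\eqref{eq: main} goes back to Jerison~\cite{Je}, Colesanti and Fimiani~\cite{CF}, and Bucur, Fragal\`a and Lamboley~\cite{BFL}. The proof of the general case in~\cite{FL} starts from the Brunn--Minkowski inequality for $\lambda_q$, due to Brascamp and Lieb~\cite{BL}, Borell~\cite{Bo} and Colesanti~\cite{Co}. To differentiate that inequality along $\Omega+tB$, Frank and Larson prove a Hadamard formula and, for connected $C^1$ sets, trap $\Omega+tB$ between diffeomorphic images of $\Omega$. They then reach Lipschitz sets through a smooth exhaustion, along which the normal derivatives are shown to converge, and disconnected sets through a subadditivity argument. For $q=2$, Bryan, Clutterbuck and Rankin~\cite{BCR} recently gave a short proof of the Brunn--Minkowski inequality; this concerns the first of these steps only.

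The proof below uses none of these steps. It takes place on the fixed set $\Omega$ and treats all $q$ at once. Apart from textbook elliptic theory, it relies on the Pr\'ekopa--Leindler inequality and on two classical facts about harmonic functions in Lipschitz domains, the first of which is needed already to state the theorem.

\subsection{Outline of proof}

As explained in Section~\ref{sec: ground states}, we may assume that $u>0$ in $\Omega$. Write $\lambda:=\lambda_q(\Omega)$, let $B_R$ be the ball centered at the origin with $\lambda_q(B_R)=\lambda$, and let $U$ be its ground state. By scaling, $R=(\lambda_q(B)/\lambda)^{\alpha_q}$, so~\eqref{eq: main} reads
\begin{equation}\label{eq: goal}
	R\int_{\partial\Omega}\Bigl(\frac{\partial u}{\partial\nu}\Bigr)^2\, d\Haus^{d-1} \geq 2\lambda+(2-q)\,\lambda\,\frac dq\, .
\end{equation}
Put $\beta:=1-q/2\in[0,1/2]$ and, for $s>0$, let $\ell(s):=(s^\beta-1)/\beta$, which means $\log s$ if $\beta=0$. The proof rests on the function
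\begin{equation}\label{eq: h}
	h(x):=\sup_{y\in B_R}\Bigl\{u(x)\,\ell\Bigl(\frac{U(y)}{u(x)}\Bigr)-y\cdot\nabla u(x)\Bigr\}\, ,\qquad x\in\Omega\, ,
\end{equation}
and on two of its properties.

\begin{proposition}\label{prop: diff}
	In the sense of distributions in $\Omega$,
	\begin{equation*}
		\Delta h+(q-1)\lambda u^{q-2}h\geq 2\lambda u^{q-1}\, .
	\end{equation*}
\end{proposition}

\begin{proposition}\label{prop: int}
	One has $\int_\Omega u^{q-1}h\, dx\geq d/q$.
\end{proposition}

On $\partial\Omega$, where $u$ vanishes, $h$ reduces to $R|\nabla u|$. Multiplying the first inequality by $u$ and integrating by parts, one therefore expects that
\begin{equation}\label{eq: key}
	R\int_{\partial\Omega}\Bigl(\frac{\partial u}{\partial\nu}\Bigr)^2\, d\Haus^{d-1} \geq 2\lambda+(2-q)\,\lambda\int_\Omega u^{q-1}h\, dx\, ,
\end{equation}
and then the second inequality gives~\eqref{eq: goal}. We prove~\eqref{eq: key} in Section~\ref{sec: proof}. A harmonic majorant for $|\nabla u|$ takes care of the rough boundary.

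For $q=1$ everything is explicit: $U(y)=\lambda(R^2-|y|^2)/(2d)$ and
\begin{equation*}
	h+2u=R\sqrt{|\nabla u|^2+2\lambda u/d}\, .
\end{equation*}
In this case Proposition~\ref{prop: diff} says that the square root of Weinberger's $P$-function~\cite{We} is subharmonic.

Let us indicate where the ideas come from. Formally, $h$ is the derivative at $t=0$ of $\sup_y((1-t)u(x-ty)^\beta+tU(y)^\beta)^{1/\beta}$. Up to a dilation, this is the sup-convolution used in~\cite{Co} and, for $\beta=0$, in~\cite{BCR}. Thus Proposition~\ref{prop: diff} is an infinitesimal counterpart of the argument in those papers, and the device of moving two points in parallel in its proof is familiar from concavity maximum principles~\cite{Ke}. Proposition~\ref{prop: int} is a case of the general Euclidean logarithmic Sobolev inequality of Gentil~\cite{Ge}, and we include its derivation from the Pr\'ekopa--Leindler inequality by the method of Bobkov and Ledoux~\cite{BoLe}. The simplification comes from working with $h$ itself, which leaves no set functional to be differentiated.

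\section{Preliminaries}

\subsection{The ground states and the function \texorpdfstring{$h$}{h}}\label{sec: ground states}

We use the following standard facts; see~\cite[Chapters~3 and~8]{GT} for the underlying elliptic theory. A ground state $u$ of a bounded Lipschitz set is continuous in $\overline\Omega$ and vanishes on $\partial\Omega$. In each component it either vanishes identically, or is positive and smooth and solves
\begin{equation}\label{eq: LE}
	-\Delta u=\lambda u^{q-1}=:f\, .
\end{equation}
The absolute value of a normalized minimizer is a ground state, so the minimizer has a constant sign in each component, and it suffices to consider $u\geq0$. There are finitely many components and their closures are disjoint. Deleting those where $u\equiv 0$ changes neither side of~\eqref{eq: main}. From now on, therefore, $u>0$ in $\Omega$.

The function $U\in C^1(\overline{B_R})$ solves~\eqref{eq: LE} in $B_R$ with the same $\lambda$. By Hopf's lemma, $U(y)\geq c(R-|y|)$ for some $c>0$. We set $M:=\max U$.

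\begin{lemma}\label{lem: h}
	The supremum in~\eqref{eq: h} is attained in the open ball $B_R$. The function $h$ is locally Lipschitz in $\Omega$ and
	\begin{equation}\label{eq: h bound}
		|h-u\,\ell(M/u)|\leq R|\nabla u|\, .
	\end{equation}
\end{lemma}

Since $a\,\ell(M/a)\to0$ as $a\to0^+$, the term $u\,\ell(M/u)$ is bounded and tends to zero at $\partial\Omega$. In particular, $h\in L^1(\Omega)$.

\begin{proof}
	We have $h=u^{1-\beta}\bigl(\Psi(u^{\beta-1}\nabla u)-\ell(u)\bigr)$, where $\Psi(p):=\sup_{y\in B_R}\{\ell(U(y))-y\cdot p\}$. As $\Psi$ is $R$-Lipschitz and $\Psi(0)=\ell(M)$, the second sentence of the lemma follows. If $\beta=0$, then $\ell(U(y))-y\cdot p\to-\infty$ as $|y|\to R$. If $\beta>0$, this expression is continuous in $\overline{B_R}$, and moving inwards from $\partial B_R$ by a small distance $\tau$ increases it by at least $\beta^{-1}(c\tau)^\beta-|p|\tau>0$. In both cases it has an interior maximum.
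\end{proof}

\subsection{The normal derivative of \texorpdfstring{$u$}{u}}\label{sec: normal}

Let $\omega^x$ be the harmonic measure of $\Omega$ with pole $x$, and let $P\phi(x):=\int_{\partial\Omega}\phi\, d\omega^x$. For continuous $\phi$, this is the solution in $C(\overline\Omega)$ of the Dirichlet problem. Non-tangential limits at $\xi\in\partial\Omega$ are taken within the set $\{x\in\Omega: |x-\xi|<\kappa\dist(x,\partial\Omega)\}$, with $\kappa$ large and fixed, and $Nv(\xi)$ denotes the supremum of $|v|$ over this set. We quote two theorems, valid in every bounded Lipschitz set (and trivial for $d=1$).

\begin{itemize}
	\item[(A)] (Jerison--Kenig~\cite{JK}, Verchota~\cite{Ve}.) If $\phi\in C^1(\R^d)$, then $N(\nabla P\phi)\in L^2(\partial\Omega)$. Almost everywhere on $\partial\Omega$, $\nabla P\phi$ has a non-tangential limit, whose tangential part is that of $\nabla\phi$.
	\item[(B)] (Dahlberg~\cite{Da1,Da2}.) The measures $\omega^x$ are absolutely continuous with respect to $\Haus^{d-1}$. If $v$ is harmonic in $\Omega$ and $Nv\in L^2(\partial\Omega)$, then $v$ has a non-tangential limit $\phi$ almost everywhere, $\phi\in L^1(\omega^x)$ for all $x\in\Omega$, and $v=P\phi$.
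\end{itemize}
See also~\cite{MT,Me} for domains whose boundary is not connected.

Let $w$ be the Newtonian potential of the bounded function $f$, extended by zero. Then $w\in C^1(\R^d)$, $-\Delta w=f$ in $\Omega$, and hence $u=w-Pw$. By (A), $N(\nabla u)\in L^2(\partial\Omega)$, and $\nabla u$ has almost everywhere a non-tangential limit which is parallel to $\nu$. We denote this limit by $\nabla u=\frac{\partial u}{\partial\nu}\,\nu$. This is the definition of the normal derivative used in~\cite{FL}.

\begin{lemma}\label{lem: majorant}
	There is a harmonic function $k\geq 0$ in $\Omega$ such that
	\begin{equation*}
		\limsup_{x\to\partial\Omega}\bigl(|\nabla u(x)|-k(x)\bigr)\leq0 \qquad\text{and}\qquad \int_\Omega fk\, dx=\int_{\partial\Omega}\Bigl(\frac{\partial u}{\partial\nu}\Bigr)^2\, d\Haus^{d-1}\, .
	\end{equation*}
\end{lemma}

\begin{proof}
	We take $k:=P|\nabla u|$. Applying (B) to the components of $\nabla(u-w)$, we obtain
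	\begin{equation*}
		\nabla u=P(\nabla u)+\bigl(\nabla w-P(\nabla w)\bigr)\quad\text{in }\Omega\, .
	\end{equation*}
	The first term on the right has length at most $k$. The second is continuous in $\overline\Omega$ and vanishes on $\partial\Omega$. This proves the first assertion.

	For $\phi\in C^1(\R^d)$, the field $Y:=u\nabla P\phi-(P\phi)\nabla u$ is smooth and square integrable in $\Omega$ and has bounded divergence $fP\phi$. By (A), $NY\in L^2(\partial\Omega)$ and $Y\to-\phi\nabla u$ non-tangentially almost everywhere. The divergence theorem holds for such a field: localize by a partition of unity, shift the Lipschitz graph into $\Omega$, and use dominated convergence. Thus
	\begin{equation}\label{eq: green}
		\int_\Omega f\,P\phi\, dx=-\int_{\partial\Omega}\phi\,\frac{\partial u}{\partial\nu}\, d\Haus^{d-1}\, .
	\end{equation}
	This says that the measures $\int_\Omega f(x)\,\omega^x\, dx$ and $-\frac{\partial u}{\partial\nu}\, d\Haus^{d-1}$ on $\partial\Omega$ coincide. Hence $-\frac{\partial u}{\partial\nu}=|\nabla u|$ almost everywhere, and~\eqref{eq: green} holds for all Borel functions $\phi\geq0$. The choice $\phi=|\nabla u|$ gives the second assertion.
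\end{proof}

Finally, we fix cut-offs. For $\eps>0$, let $\chi_\eps$ be a smooth convex function on $[0,\infty)$ with $\chi_\eps=0$ on $[0,\eps]$ and $\chi_\eps'=1$ on $[2\eps,\infty)$. Then $0\leq\chi_\eps'\leq1$ and $(a-2\eps)_+\leq\chi_\eps(a)\leq a$. Both $\chi_\eps(u)$ and $\chi_\eps(u^q)$ belong to $C_0^\infty(\Omega)$.

\section{The differential inequality for \texorpdfstring{$h$}{h}}

Let $L:=\Delta+(q-1)\lambda u^{q-2}$. Equation~\eqref{eq: LE} and its derivative give
\begin{equation}\label{eq: jacobi}
	Lu=-2\beta f\qquad\text{and}\qquad L\,\partial_iu=0\, .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop: diff}]
	Fix $x_0\in\Omega$, let $y_0\in B_R$ attain the supremum defining $h(x_0)$, and put $s:=U(y_0)/u(x_0)$. Since $y_0$ is an interior maximum point,
	\begin{equation}\label{eq: first order}
		s^{\beta-1}\nabla U(y_0)=\nabla u(x_0)\, .
	\end{equation}
	For $x$ near $x_0$, define
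	\begin{equation*}
		y(x):=y_0+s^\beta(x-x_0)\qquad\text{and}\qquad \tilde u(x):=s^{-1}U(y(x))\, .
	\end{equation*}
	Because $2\beta-1=1-q$, the function $\tilde u$ again solves $-\Delta\tilde u=\lambda\tilde u^{q-1}$. At $x_0$ it has the same value as $u$ and, by~\eqref{eq: first order}, the same gradient. By the equation, it also has the same Laplacian there.

	Using $y(x)$ as a competitor in~\eqref{eq: h}, we see that the smooth function
	\begin{equation*}
		b:=u\,\ell(s\tilde u/u)-y(x)\cdot\nabla u
	\end{equation*}
	satisfies $b\leq h$ near $x_0$ and $b(x_0)=h(x_0)$. Since $\tilde u-u=O(|x-x_0|^2)$ and $s\ell'(s)=s^\beta$, Taylor expansion of $\ell$ at $s$ gives
	\begin{equation*}
		b=\ell(s)\,u-y(x)\cdot\nabla u+s^\beta(\tilde u-u)+O(|x-x_0|^4)\, .
	\end{equation*}
	The last two terms vanish at $x_0$ together with their Laplacians. By~\eqref{eq: jacobi}, we have $L(y(x)\cdot\nabla u)=2s^\beta\Delta u=-2s^\beta f$. Therefore
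	\begin{equation*}
		Lb(x_0)=2\bigl(s^\beta-\beta\ell(s)\bigr)f(x_0)=2f(x_0)\, .
	\end{equation*}
	In other words, $\Delta b(x_0)=g(x_0)$, where
	\begin{equation}\label{eq: g}
		g:=2f-(q-1)\lambda u^{q-2}h\, .
	\end{equation}

	The passage from such barriers to $\Delta h\geq g$ is standard (compare~\cite{Ca}). As $g$ is locally Lipschitz, in any ball $D$ with $\overline D\subset\Omega$ there is a $\psi\in C^2(D)$ with $\Delta\psi=g$. Let $\eta>0$ and let $v$ be harmonic in an open subset of $D$. Then $h-\psi-v+\eta|x|^2$ has no local maximum. Indeed, at such a point $x_0$ the function $b-\psi-v+\eta|x|^2$ would have a local maximum too, while its Laplacian there equals $2d\eta>0$. Letting $\eta\to0$, we see that $h-\psi$ obeys the comparison principle with harmonic functions. So it is subharmonic in $D$, and $\Delta h\geq g$ in the sense of distributions.
\end{proof}

\section{The integral inequality for \texorpdfstring{$h$}{h}}

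The Pr\'ekopa--Leindler inequality (see, e.g.,~\cite{BL}) states that if $0<t<1$ and $G,G_0,G_1\geq0$ are integrable functions on $\R^d$ with $G((1-t)x+ty)\geq G_0(x)^{1-t}G_1(y)^t$ for all $x,y$, then $\int G\geq(\int G_0)^{1-t}(\int G_1)^t$. We shall apply it with $G_1=F:=U^q$, extended by zero, so that $\int F=1$.

\begin{proof}[Proof of Proposition~\ref{prop: int}]
	For $a>0$ and $p\in\R^d$, let
	\begin{equation*}
		E(a,p):=\sup_{y\in B_R}\bigl\{a\log(F(y)/a)-y\cdot p\bigr\}\, ,
	\end{equation*}
	and put $E(0,0):=0$. As in the proof of Lemma~\ref{lem: h}, $E$ is continuous for $a>0$ and $|E(a,p)-a\log(M^q/a)|\leq R|p|$. Since $\ell\geq\log$, we have $qu^{q-1}h\geq E(u^q,\nabla(u^q))$. It is therefore enough to show that
	\begin{equation}\label{eq: logsob}
		\int_{\R^d}E(\varphi,\nabla\varphi)\, dx\geq m(d-\log m)\qquad\text{if }\ 0\leq\varphi\in C_0^\infty(\R^d)\, ,\quad m:=\int_{\R^d}\varphi\, dx>0\, .
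	\end{equation}
	Indeed, for $\varphi=\chi_\eps(u^q)$ the integrand is dominated by $C+R|\nabla(u^q)|\in L^1(\Omega)$, and $m\to1$ as $\eps\to0$. In the limit we obtain $\int_\Omega E(u^q,\nabla(u^q))\, dx\geq d$.

	To prove~\eqref{eq: logsob}, define for $0<t<1$ the lower semicontinuous function
	\begin{equation*}
		\varphi_t(x):=\sup_{y\in B_R}\varphi(x-ty)^{1-t}F(y)^t\, .
	\end{equation*}
	The Pr\'ekopa--Leindler inequality with $G=\varphi_t$ and $G_0(x)=\varphi((1-t)x)$ yields
	\begin{equation}\label{eq: PL}
		\int_{\R^d}\varphi_t\, dx\geq\bigl((1-t)^{-d}m\bigr)^{1-t}=m+t\,m(d-\log m)+O(t^2)\, .
	\end{equation}
	If $\varphi(x)>0$, then expanding $(1-t)\log\varphi(x-ty)$ in $t$, uniformly in $y\in B_R$, gives
	\begin{equation*}
		\log\varphi_t(x)=\log\varphi(x)+t\,\frac{E(\varphi(x),\nabla\varphi(x))}{\varphi(x)}+O(t^2)\, .
	\end{equation*}
	If $\varphi(x)=0$, then $\nabla\varphi(x)=0$ and $\varphi_t(x)=O(t^{2-2t})=o(t)$. So $(\varphi_t-\varphi)/t\to E(\varphi,\nabla\varphi)$ at every point. These quotients vanish outside a fixed bounded set and, by the inequality of arithmetic and geometric means, they are at most $R\|\nabla\varphi\|_\infty+M^q$. Hence~\eqref{eq: logsob} follows from~\eqref{eq: PL} and Fatou's lemma.
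\end{proof}

\section{Proof of Theorem~\ref{thm: main}}\label{sec: proof}

\subsection{The inequality}

Let $k$ be as in Lemma~\ref{lem: majorant}, fix $\delta>0$, and set $z:=h-Rk-\delta$. By~\eqref{eq: h bound} and Lemma~\ref{lem: majorant}, $z\leq0$ near $\partial\Omega$. Since $u$ is continuous and positive in $\Omega$, it follows that $z\leq0$ in $\{u\leq2\eps\}$ for all small $\eps$. By Proposition~\ref{prop: diff}, $\Delta z=\Delta h\geq g$, with $g$ from~\eqref{eq: g}. We test this inequality against $\chi_\eps(u)\geq0$ and find
\begin{equation*}
	\int_\Omega g\,\chi_\eps(u)\, dx\leq\int_\Omega z\,\bigl(\chi_\eps''(u)|\nabla u|^2-\chi_\eps'(u)f\bigr)\, dx\leq-\int_\Omega zf\,\chi_\eps'(u)\, dx\, ,
\end{equation*}
because $\chi_\eps''(u)$ is non-negative and vanishes where $u>2\eps$. The functions $zf$ and $gu=2\lambda u^q-(q-1)fh$ are integrable. Letting $\eps\to0$ by dominated convergence, and then $\delta\to0$, we arrive at
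\begin{equation*}
	2\lambda-(q-1)\int_\Omega fh\, dx\leq R\int_\Omega fk\, dx-\int_\Omega fh\, dx\, .
\end{equation*}
By Lemma~\ref{lem: majorant}, this is~\eqref{eq: key}. Since $q\leq2$, Proposition~\ref{prop: int} now gives~\eqref{eq: goal}, and so~\eqref{eq: main}.

\subsection{Equality for balls}

If $\Omega$ is a ball, we may assume that $\Omega=B_R$ and $u=U$. As in~\cite{FL}, we use the Rellich--Pohozaev identity. By~\eqref{eq: LE},
\begin{equation*}
	\diver\Bigl(2(x\cdot\nabla U)\nabla U-|\nabla U|^2x+\frac{2\lambda}{q}\,U^qx\Bigr)=(2-d)|\nabla U|^2+\frac{2d\lambda}{q}\,U^q\, .
\end{equation*}
On $\partial B_R$ the normal component of this field is $R(\partial U/\partial\nu)^2$, while the right side integrates to $(2-d+2d/q)\lambda$. Thus~\eqref{eq: goal} holds with equality, and the proof of Theorem~\ref{thm: main} is complete. \qed

\end{document}
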